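# A Short Proof of the Product Theorem for Indefinite Spectral Triples

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In noncommutative geometry, a model of particle physics is the product of two geometries, one for space-time and one for the internal degrees of freedom. When space-time is Lorentzian, its spinors form a Krein space rather than a Hilbert space [11], and both the factors and their product have to be redefined. This is done in Bizi's thesis [4], following joint work with Brouder and Besnard [5]. The resulting *indefinite spectral triples* (ISTs) carry two dimensions modulo 8, the KO-dimension $n$ and the metric dimension $m$.

The central theorem of this theory says that the product of two ISTs is an IST, and that both dimensions add [4, Theorems 5.1 and 5.2]. The thesis does not label a main theorem, but its first half leads up to this one and its physical models are built on it. It is the theorem we prove here, under the same hypotheses.

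Let us recall the existing proofs.

1. For Hilbert spaces, where $m=n$, Vanhecke [12] found the correct charge conjugation of the product and checked it with tables. Dąbrowski and Dossena [8] made systematic use of the pair of charge conjugations $J$ and $J\chi$. Farnsworth [9] explained the formulas by graded tensor products.
2. In [5], a fundamental symmetry compatible with $\chi$ and $J$ is assumed. The four signs of the product are given as the outcome of an explicit calculation. Additivity is then deduced from the case of Clifford algebras, whose signs must be known beforehand.
3. The thesis [4] drops this assumption and supplies the calculations. It establishes sign rules for the adjoints of graded products of linear and of antilinear operators, and another for conjugation by $J$. It then computes $J^2$ and $J^\times$ separately, and matches the answers with the function $(-1)^{n(n+2)/8}$.

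The later works [2, 3] quote the result.

Our proof rests on two observations. First, $m$ is attached to the bilinear form $(J\cdot,\cdot)$ exactly as $n$ is attached to $J$, and these two objects obey the same product rule. Second, if the signs of $J$ and $J\chi$ are taken as the coordinates of a point in the plane, that rule is a rotation. One short lemma thus gives the axioms on $J^2$ and $J^\times$ together with the additivity of both dimensions. We need no graded tensor calculus, no Clifford algebras and no compatible fundamental symmetry, and we never compute the adjoint of an antilinear operator.

The ingredients have precedents. The symmetry of bilinear forms on spinors, and its behaviour under tensor products, is studied by Alekseevsky and Cortés [1]. The underlying group law is that of Wall's graded Brauer group [13], whose elements are represented by roots of unity in [10], for example. The non-graded form of the product is derived in [4, §5.3.1], after the theorem has been proved. Our contribution is the reduction of the theorem to Lemma 3.2 below.

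Section 2 contains the definitions, and Section 3 the theorem and its complete proof. Section 4, which the proof does not use, treats the other properties of the product and recovers the signs of Clifford algebras.

## 2. Indefinite Spectral Triples

We first fix the notation, following [4], and then rewrite the two dimensions as complex numbers.

### 2.1 Definitions

Vector spaces are complex and non-zero, and hermitian forms are antilinear in their first argument. A *Krein space* is a space $\mathcal K$ with a hermitian form $(\cdot,\cdot)$ that admits a *fundamental symmetry*. This is a linear involution $\eta$ such that $(\cdot,\eta\,\cdot)$ makes $\mathcal K$ a Hilbert space. All fundamental symmetries define equivalent norms [6, Chapter V], so boundedness has an unambiguous meaning. The adjoint for $(\cdot,\cdot)$ is written $T^\times$.

Given an involution $\chi$, an operator $T$ is *homogeneous* of parity $|T|\in\{0,1\}$ if $T\chi=(-1)^{|T|}\chi T$. Commutation relations with an unbounded operator include the invariance of its domain.

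**Definition 2.1.** An IST $(A,\mathcal K,D,\chi,J)$ consists of:

1. a Krein space $\mathcal K$ and a bounded involution $\chi$ with $\chi^\times=(-1)^\sigma\chi$, where $\sigma\in\{0,1\}$;
2. a real or complex $*$-algebra $A$, represented by bounded even operators with $\pi(a^*)=\pi(a)^\times$;
3. a densely defined odd operator $D$, symmetric for $(\cdot,\cdot)$;
4. a bounded homogeneous antilinear operator $J$ commuting with $D$, such that $J^2=\epsilon$ and $J^\times=\kappa J$ for two signs $\epsilon,\kappa$. The last relation means $(x,Jy)=\kappa\,(y,Jx)$.

Put $\epsilon''=(-1)^{|J|}$ and $\kappa''=(-1)^{|J|+\sigma}$. The dimensions $n$ and $m$ are defined modulo 8 by the even part of Connes' table [7]:

| $n$ (resp. $m$) | $0$ | $2$ | $4$ | $6$ |
|---|---|---|---|---|
| $\epsilon$ (resp. $\kappa$) | $+$ | $-$ | $-$ | $+$ |
| $\epsilon''$ (resp. $\kappa''$) | $+$ | $-$ | $+$ | $-$ |

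### 2.2 KO and Metric Dimensions as Phases

Let $X$ be either an antilinear operator or a non-zero complex bilinear form, on a space with an involution $\chi$. For a form, $X\chi$ stands for $X(\cdot,\chi\,\cdot)$, and parity is defined by $X(\chi x,y)=(-1)^{|X|}X(x,\chi y)$.

**Definition 2.2.** We call $X$ *signed* if it is homogeneous and there is a sign $s(X)$ such that
$$X^2=s(X)\quad\text{(operator)},\qquad X(y,x)=s(X)\,X(x,y)\quad\text{(form)}.$$

If $X$ is signed, then $X\chi$ is signed with the same parity. The ordinary tensor product of two signed objects of the same kind is signed for $\chi_1\otimes\chi_2$, and their parities add. Directly from the definition,
$$s(X\chi)=(-1)^{|X|}s(X),\qquad s(X_1\otimes X_2)=s(X_1)\,s(X_2).\tag{1}$$
We define the *phase* of a signed object by
$$\omega(X)=\frac{s(X)+i\,s(X\chi)}{1+i}=\begin{cases}s(X)&\text{if $X$ is even,}\\ -i\,s(X)&\text{if $X$ is odd.}\end{cases}\tag{2}$$
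Multiplying a form by a non-zero constant changes neither its sign nor its parity, so it does not change its phase.

An IST has two signed objects. One is $J$. The other is the bilinear form
$$b(x,y)=(Jx,y).$$
Indeed, complex conjugation shows that the axiom $J^\times=\kappa J$ is equivalent to $b(y,x)=\kappa\,b(x,y)$. Moving $\chi$ past $J$ and then across the hermitian form gives $|b|\equiv|J|+\sigma \pmod 2$, so $(-1)^{|b|}=\kappa''$. By (2), the table now reads
$$\omega(J)=i^{\,n/2},\qquad \omega(b)=i^{\,m/2}.\tag{3}$$

## 3. Tensor Products of Triples

We now state and prove the theorem. The symbol $\otimes$ denotes the ordinary, non-graded tensor product.

**Theorem 3.1** ([4, Theorems 5.1 and 5.2]). *Let $(A_k,\mathcal K_k,D_k,\chi_k,J_k)$, $k=1,2$, be ISTs whose algebras are both real or both complex. Let $\mathcal K$ be the Hilbert tensor product of $\mathcal K_1$ and $\mathcal K_2$, for arbitrary fundamental symmetries $\eta_1,\eta_2$. Put $\beta=(i^{\sigma_2}\chi_2)^{\sigma_1}$ and*
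$$\begin{aligned}
(x_1\otimes x_2,\,y_1\otimes y_2)&=(x_1,y_1)_1\,(x_2,\beta y_2)_2,\\
\chi&=\chi_1\otimes\chi_2,\\
\pi&=\pi_1\otimes\pi_2,\\
D&=D_1\otimes1+\chi_1\otimes D_2,\\
J&=J_1\otimes J_2\chi_2^{|J_1|}.
\end{aligned}\tag{4}$$
*The domain of $D$ is the algebraic tensor product of the domains of $D_1$ and $D_2$. Let $A$ be any $*$-algebra with $A_1\otimes A_2\subset A\subset\overline{A_1\otimes A_2}$, where the topology is induced by $\pi$, and where $\pi$ and the involution extend by continuity.*

*Then $(A,\mathcal K,D,\chi,J)$ is an IST, and*
$$\sigma\equiv\sigma_1+\sigma_2 \pmod 2,\qquad n\equiv n_1+n_2\pmod 8,\qquad m\equiv m_1+m_2\pmod 8.$$

In [4] the last two operators are written $D_1\hat\otimes1+1\hat\otimes D_2$ and $J_1\chi_1^{|J_2|}\hat\otimes J_2\chi_2^{|J_1|}$. They coincide with those in (4), because $T_1\hat\otimes T_2$ acts by definition as $T_1\chi_1^{|T_2|}\otimes T_2$.

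The proof uses one lemma.

**Lemma 3.2.** *Let $X_1,X_2$ be signed objects of the same kind. Then $X=X_1\otimes X_2\chi_2^{|X_1|}$ is signed, and*
$$\omega(X)=\omega(X_1)\,\omega(X_2).$$

*Proof.* It is a tensor product of signed objects, hence signed. Put $s=s(X_1)$, $u=s(X_2)$ and $v=s(X_2\chi_2)$.

If $X_1$ is even, then $X=X_1\otimes X_2$ and $X\chi=X_1\chi_1\otimes X_2\chi_2$. By (1),
$$s(X)+i\,s(X\chi)=su+isv=s\,(u+iv).$$
If $X_1$ is odd, then $X=X_1\otimes X_2\chi_2$ and $X\chi=X_1\chi_1\otimes X_2$. By (1),
$$s(X)+i\,s(X\chi)=sv-isu=-is\,(u+iv).$$
In both cases the factor in front of $u+iv$ is $\omega(X_1)$. Divide by $1+i$. ∎

*Proof of Theorem 3.1.* Tensor products of bounded operators, both linear or both antilinear, are bounded. Identities between bounded objects can therefore be checked on elementary tensors.

*The Krein space.* The operator $i^{\sigma_2}\chi_2$ is Krein-self-adjoint, so the form in (4) is hermitian. In terms of the Hilbert product $\langle\cdot,\cdot\rangle$ of $\mathcal K$, this form is $\langle\cdot,G\,\cdot\rangle$, with
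$$G=\eta_1\otimes\eta_2\beta.$$
Thus $G$ is Hilbert-self-adjoint and bounded, with bounded inverse. The involution $\eta=G|G|^{-1}$ satisfies $(\cdot,\eta\,\cdot)=\langle\cdot,|G|\,\cdot\rangle$, a scalar product equivalent to $\langle\cdot,\cdot\rangle$. Hence $\mathcal K$ is a Krein space, with its given topology.

*The grading and the algebra.* Even operators on $\mathcal K_2$ commute with $\beta$. Hence $(T_1\otimes T_2)^\times=T_1^\times\otimes T_2^\times$ for bounded linear $T_1,T_2$ with $T_2$ even. So the involution $\chi$ satisfies $\chi^\times=(-1)^{\sigma_1+\sigma_2}\chi$, and the even representation $\pi$ is involutive on $A_1\otimes A_2$. Both properties of $\pi$ pass to $A$ by continuity.

*The Dirac operator.* It is densely defined and odd, and $\chi$ and $J$ preserve its domain. The term $D_1\otimes1$ is symmetric and commutes with $J$. For the term $\chi_1\otimes D_2$, the two factors produce equal signs, which cancel:

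- $\chi_1$ is symmetric for $(\cdot,\cdot)_1$ up to the sign $(-1)^{\sigma_1}$, and so is $D_2$ for $(\cdot,\beta\,\cdot)_2$, because $D_2\beta=(-1)^{\sigma_1}\beta D_2$;
- $\chi_1$ commutes with $J_1$ up to the sign $(-1)^{|J_1|}$, and so does $D_2$ with $J_2\chi_2^{|J_1|}$.

Hence $D$ is symmetric and commutes with $J$.

*The charge conjugation and the dimensions.* Lemma 3.2, applied to $J_1$ and $J_2$, shows that $J$ is homogeneous, that $J^2=\pm1$, and that $\omega(J)=\omega(J_1)\omega(J_2)$.

By (4), the form $b=(J\cdot,\cdot)$ is
$$b(x_1\otimes x_2,\,y_1\otimes y_2)=i^{\sigma_1\sigma_2}\;b_1(x_1,y_1)\;b_2\big(\chi_2^{|J_1|}x_2,\;\chi_2^{\sigma_1}y_2\big).$$
Moving $\chi_2^{|J_1|}$ to the second argument costs a constant sign, and $|J_1|+\sigma_1\equiv|b_1|$. So $b$ is a non-zero multiple of $b_1\otimes b_2\chi_2^{|b_1|}$. Lemma 3.2 now shows that $b$ is signed, which is the axiom $J^\times=\pm J$, and that $\omega(b)=\omega(b_1)\omega(b_2)$.

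All the axioms hold. By (3), the two identities between phases are the additivity of $n$ and of $m$. ∎

## 4. Further Properties of the Product

This section recovers the two other statements about the product in [4, §5.3], and then applies the theorem to Clifford algebras.

### 4.1 Privileged Fundamental Symmetries

A fundamental symmetry is *privileged* if it commutes up to sign with both $\chi$ and $J$.

**Proposition 4.1** (cf. [4, Proposition 5.3]). *If $\eta_1$ and $\eta_2$ are privileged, then $G=\eta_1\otimes\eta_2\beta$ is a privileged fundamental symmetry of the product. Its scalar product is the tensor product of those of $\eta_1$ and $\eta_2$.*

*Proof.* The involutions $\eta_2$ and $\chi_2$ commute up to sign, so $G^2=\pm1$. Since $G$ is Hilbert-self-adjoint, $G^2=1$. Therefore $(\cdot,G\,\cdot)=\langle\cdot,\cdot\rangle$. Each tensor factor of $G$ commutes up to sign with the corresponding factors of $\chi$ and $J$. ∎

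### 4.2 Exchanging the Factors

We mark with primes the product taken in the reverse order.

**Proposition 4.2** (cf. [4, Theorem 5.3]). *Suppose that the flip $a_1\otimes a_2\mapsto a_2\otimes a_1$ extends by continuity to a $*$-isomorphism $\alpha:A\to A'$. Then there is a bounded invertible map $U:\mathcal K\to\mathcal K'$ that carries $\pi,\chi,D,J$ to $\pi'\circ\alpha,\chi',D',J'$ and satisfies*
$$(Ux,Uy)'=(-1)^{\sigma_1\sigma_2}(x,y).$$

*Proof.* For $y_1,y_2$ of parities $p,q$, put $V(y_1\otimes y_2)=(-1)^{pq}\,y_2\otimes y_1$. This map is bounded and invertible, since the gradings are bounded. The congruence
$$(p+r)(q+t)+pq\equiv rq+tp+rt\pmod 2\tag{5}$$
gives
$$V\,(T_1\otimes T_2\chi_2^{\,r})=(-1)^{rt}\,(T_2\otimes T_1\chi_1^{\,t})\,V$$
for operators $T_1,T_2$ of parities $r,t$, both linear or both antilinear. This covers $\pi$, $\chi$ and $J$. It also covers the two terms of $D$, by taking $(T_1,T_2)=(D_1,\chi_2)$ and $(\chi_1,D_2)$. A sign can occur only for $J$. Since $J$ is antilinear, passing to $U=i^{|J_1||J_2|}V$ removes it.

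For the hermitian forms, take $(r,t)=(\sigma_1,\sigma_2)$. A homogeneous $x_1\otimes x_2$ pairs with $y_1\otimes y_2$ only if its factors have parities $p+r$ and $q+t$. The operators $\beta$ and $\beta'$ contribute $i^{rt}(-1)^{rq}$ and $i^{rt}(-1)^{tp}$. By (5), the two forms differ by $(-1)^{rt}$. ∎

In the terminology of [4], the two products are *equivalent* if $\sigma_1\sigma_2=0$, and *equivalent up to orientation* in general. This qualification is absent from the statement of [4, Theorem 5.3], although the sign appears in its proof. The following example shows that it is needed.

Let both factors be $\mathbb C^2$, with $\chi e_j=(-1)^je_j$ and $(x,y)=\bar x_0y_1+\bar x_1y_0$. Let $J$ be complex conjugation, and take the complex diagonal matrices, with involution $\times$, as algebra. Let $D_1$ send $e_0\mapsto e_1\mapsto0$, and let $D_2$ exchange $e_0$ and $e_1$. In the product,
$$De_{00}=e_{10}+e_{01},\qquad De_{01}=e_{11}+e_{00},\qquad De_{10}=-e_{11},\qquad De_{11}=-e_{10}.$$
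An invertible map normalizing $\pi(A)$ permutes the four coordinate lines. If it commutes with $\chi$ and $D$, it preserves the parity of $e_{jk}$ and the number of terms in $De_{jk}$, so it fixes each line. Commutation with $D$ then forces it to be scalar. Every intertwiner of the two products is therefore of the form $cU$, and multiplies the hermitian form by $-|c|^2$.

### 4.3 The Signs of Clifford Algebras

In [5], additivity is deduced from the signs of Clifford algebras. We can now argue in the opposite direction. This gives the existence of the Robinson form and of charge conjugation, together with the signs computed in [4, §3.4].

**Corollary 4.3.** *Let $g$ be a non-degenerate real quadratic form with $q$ negative and $p$ positive directions, where $p+q\geq2$ is even. Its spinor space, with $\gamma(v)^2=g(v,v)$, carries a Krein form, a grading and an antilinear operator $J$ for which every $\gamma(v)$ is the Dirac operator of an IST over $\mathbb R$. The dimensions are $n\equiv q-p$ and $m\equiv-(p+q)$.*

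*Proof.* Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. In dimension two, take $\chi=\tau_3$, $(x,y)=x^\dagger\eta y$ and $Jx=\eta\tau_1\bar x$, with:

| $(q,p)$ | generators | $\eta$ | $n$ |
|---|---|---|---|
| $(0,2)$ | $\tau_1,\ \tau_2$ | $1$ | $6$ |
| $(1,1)$ | $\tau_1,\ i\tau_2$ | $\tau_1$ | $0$ |
| $(2,0)$ | $i\tau_1,\ i\tau_2$ | $\tau_3$ | $2$ |

The generators are odd, Krein-self-adjoint, and commute with $J$. In each row $b(x,y)=x^T\tau_1y$ is symmetric and odd, so $m\equiv-2$.

In general, split the space into orthogonal planes and apply Theorem 3.1 repeatedly. The two terms of $D$ in (4) anticommute, so the resulting operator $\gamma(v)$ is linear in $v$ and squares to $g(v,v)$. It acts on a space of dimension $2^{(p+q)/2}$, which is therefore the spinor space. The values of $n$ and $m$ follow by additivity. ∎

## 5. Conclusion

The KO and metric dimensions are the values of a single invariant on $J$ and on $(J\cdot,\cdot)$. Once this invariant is written as a phase, the product theorem reduces to Lemma 3.2 and a direct check of the remaining axioms. Like [4], we have considered only graded triples. It would be interesting to know whether eighth roots of unity give an equally short treatment of indefinite triples of odd dimension.

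## References

[1] D. V. Alekseevsky and V. Cortés, *Classification of $N$-(super)-extended Poincaré algebras and bilinear invariants of the spinor representation of $\mathrm{Spin}(p,q)$*, arXiv:math/9511215.

[2] F. Besnard, *Algebraic backgrounds: a framework for noncommutative Kaluza-Klein theory*, arXiv:1902.09387.

[3] F. Besnard and C. Brouder, *Noncommutative geometry, the Lorentzian Standard Model and its B-L extension*, arXiv:2010.04960.

[4] N. Bizi, *Semi-Riemannian Noncommutative Geometry, Gauge Theory, and the Standard Model of Particle Physics*, PhD thesis, 2018, arXiv:1812.00038.

[5] N. Bizi, C. Brouder and F. Besnard, *Space and time dimensions of algebras with applications to Lorentzian noncommutative geometry and quantum electrodynamics*, arXiv:1611.07062.

[6] J. Bognár, *Indefinite Inner Product Spaces*, Springer, 1974.

[7] A. Connes, *Noncommutative geometry and reality*, J. Math. Phys. 36 (1995), 6194–6231.

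[8] L. Dąbrowski and G. Dossena, *Product of real spectral triples*, arXiv:1011.4456.

[9] S. Farnsworth, *The graded product of real spectral triples*, arXiv:1605.07035.

[10] T. Ichikawa and Y. Tachikawa, *The super Frobenius-Schur indicator and finite group gauge theories on pin$^-$ surfaces*, arXiv:2002.10642.

[11] A. Strohmaier, *On noncommutative and semi-Riemannian geometry*, arXiv:math-ph/0110001.

[12] F. J. Vanhecke, *On the product of real spectral triples*, arXiv:math-ph/9902029.

[13] C. T. C. Wall, *Graded Brauer groups*, J. Reine Angew. Math. 213 (1964), 187–199.
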